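# Multiscale estimation and stability in Hammer's X-ray problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four suitable X-rays determine a planar convex body, and the body can be reconstructed consistently when they are noisy. The rate of convergence has remained open, because the uniqueness theorems come without quantitative stability estimates. We prove such estimates and use them to analyze an estimator defined by multiscale constraints. For four parallel X-rays, Hölder stability and polynomial rates hold exactly when the cross ratio of the directions satisfies a Diophantine condition. The condition holds for almost all directions, with every Hölder exponent below $1/3$. It fails for a residual set of directions that nevertheless give uniqueness. For a fixed, sufficiently large number of point sources, the estimator attains the minimax rate $n^{-2/5}$ up to a logarithmic factor. The proofs carry the combination of multiscale constraints and interpolation inequalities over to operators with an infinite-dimensional kernel.

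**Keywords** Geometric tomography · Convex bodies · Minimax estimation · Interpolation inequalities · Diophantine approximation

## 1 Introduction

Let $K$ be an unknown convex subset of the closed unit disc $B\subset\mathbb R^2$. We study its recovery from $m$ noisy X-rays,

$$dY_j(s)=X_jK(s)\,ds+\frac{\sigma}{\sqrt n}\,dW_j(s),\qquad s\in[-2,2],\quad j=1,\dots,m. \tag{1.1}$$

The $W_j$ are independent Brownian motions and $\sigma>0$ is known. The number $m$ stays fixed while $n\to\infty$. The error is measured by the area $|\hat K\triangle K|$. Sampled data are treated in Section 2.5.

**Definition 1 (X-rays).** We consider two geometries.

- *Parallel X-rays.* Here $m=4$, the unit vectors $\omega_1,\dots,\omega_4$ are pairwise non-parallel, and $X_jK(s)$ is the length of $K\cap\{x\cdot\omega_j=s\}$. The parameter set is the class $\mathcal K$ of all nonempty compact convex subsets of $B$.
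- *Point X-rays.* The sources $p_1,\dots,p_m$ are equally spaced on the circle $|p|=R>1$. The value $X_jK(s)$ is the length of the part of $K$ on the ray from $p_j$ that makes angle $s$ with $-p_j$. The parameter set is the class $\mathcal K_r$ of those $K\in\mathcal K$ that contain a disc of radius $r\in(0,1)$.

Hammer (1963) asked how many X-rays of either kind are needed to reconstruct a convex body. Gardner and McMullen (1980) proved that a set of directions determines all convex bodies if and only if it is not contained in the edge directions of an affinely regular polygon. Suitable sets of four directions therefore suffice. Volčič (1986) proved that four point sources suffice when no three are collinear. Gardner and Kiderlen (2007) then constructed strongly consistent estimators from noisy data in both geometries.

These results give no rate of convergence. A rate requires a quantitative bound on the distance between two bodies with nearly equal X-rays. To our knowledge, no explicit bound that tends to zero with the discrepancy is known for a fixed finite set of views. We supply such bounds, and we determine which sets of four directions admit a Hölder estimate.

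### 1.1 Multiscale estimation of convex bodies

Let $\mathcal I_n$ be the family of subintervals of $[-2,2]$ with distinct endpoints in $n^{-1}\mathbb Z$. We take $\hat K_n$ to be any member of the parameter set satisfying

$$\max_{j\le m}\ \max_{I\in\mathcal I_n}\ \frac1{\sqrt{|I|}}\left|\int_IX_j\hat K_n\,ds-\int_IdY_j\right|\le\gamma_n,\qquad \gamma_n=\sigma\sqrt{\frac{6\log n}{n}}. \tag{1.2}$$

If there is none, we put $\hat K_n=B$. The feasible set is compact in the Hausdorff metric, so a measurable choice exists.

The design follows del Álamo and Munk (2019). They minimize total variation under a uniform bound on multiscale residuals. The constraint controls a weak norm of the error, and an interpolation inequality converts this into a risk bound. Here convexity replaces the total variation penalty, since the length and total turning of a convex curve are bounded.

Their passage from residuals to a weak norm of the error uses a wavelet-vaguelette decomposition. Finitely many X-rays admit no such decomposition, because the operator has an infinite-dimensional kernel. Most of our work goes into replacing this step.

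### 1.2 Main result

Write $[\cdot,\cdot]$ for the determinant in $\mathbb R^2$. The cross ratio of the four directions is

$$\chi=\frac{[\omega_1,\omega_3][\omega_2,\omega_4]}{[\omega_1,\omega_4][\omega_2,\omega_3]}.$$

Uniqueness fails exactly when $\chi$ is the cross ratio of four edge directions of a regular polygon. We call $\chi$ *Diophantine* if its distance from the cross ratios of the regular $N$-gon is bounded below by a fixed negative power of $N$ (Definition 2).

**Main Theorem (informal).**

a) For four parallel X-rays the following are equivalent: $\chi$ is Diophantine; reconstruction is Hölder stable on $\mathcal K$; the minimax risk decays polynomially. For almost every $\chi$, every $\alpha<1/3$ and all $K,L\in\mathcal K$,

$$|K\triangle L|\le C_\alpha\max_j\|X_jK-X_jL\|_{L^1}^{\alpha},$$

and $\hat K_n$ converges at every rate $n^{-\vartheta}$ with $\vartheta<2/15$.

b) For point X-rays with $m\ge m_0(r,R)$, the risk of $\hat K_n$ over $\mathcal K_r$ is $O((\log n/n)^{2/5})$. No estimator has risk $o(n^{-2/5})$.

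The equivalence in a) is exact, but we do not claim that the exponents $1/3$ and $2/15$ are optimal. In b) the exponent is optimal, but $m_0$ is not explicit. We do not address the cost of solving (1.2).

Both proofs study the components of $K\triangle L$, which we call lenses. For parallel X-rays, we label each lens by the accumulated area of the lenses of the *opposite* sign. Each direction acts on these labels approximately as a reflection of a circle. Interpolation produces one large lens, which forces the reflections to be nearly those of a regular polygon. A first Fourier coefficient then links that polygon to $\chi$.

For point X-rays, the error on the near side of $K$ reappears magnified on the far side. This yields a maximum principle for a multiscale norm of the error, and interpolation gives the rate.

### 1.3 Related work

Gardner (2006, Chapters 1 and 5) surveys Hammer's problem. Volčič (1984) proved continuity of the inverse map without a modulus. Longinetti (1985) and Dulio et al. (2008) bounded the distance between bodies with the same X-rays in $m$ directions. Their bounds become small as $m$ grows, whereas ours concern a fixed set of views. The same distinction applies to the sparse Radon estimates of Alberti et al. (2023). Gardner, Kiderlen and Milanfar (2006) obtained convergence rates for support and brightness data, where stability estimates were available.

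Several ingredients have classical origins. Matching the components of $K\triangle L$ along X-rays is the method of Gardner and McMullen (1980), and our first Fourier coefficient replaces their iteration of midpoint polygons. Magnification by point sources underlies the uniqueness proofs of Falconer (1983) and Volčič (1986). Lemma 1 rests on the standard estimate behind affine arc length. Lemma 3 is a dual form of uniqueness for the divergent beam transform (Hamaker et al., 1980). The statistical use of multiscale constraints together with interpolation goes back to Nemirovski (1985).

*Organization of the paper.* Section 2 states the theorems, derives them from four propositions, and discusses examples and sampled data. Section 3 proves the propositions.

## 2 Results

### 2.1 Notation

For $K,L\in\mathcal K$ put $v_j=X_jK-X_jL$ and

$$A=|K\triangle L|,\qquad \varepsilon=\max_j\|v_j\|_{L^1},\qquad \gamma=\max_j\sup_I\frac1{\sqrt{|I|}}\left|\int_Iv_j\right|.$$

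The supremum is over all intervals. We write $d_H$ for Hausdorff distance, $\|t\|$ for the distance from $t\in\mathbb R$ to $\mathbb Z$, and $e(t)=e^{2\pi it}$. Positive constants $c,C$ may change from line to line. They may depend on the geometry and on $\sigma$, but not on $K,L,n$ or $N$.

For $a\in\mathbb R^4$ let $s_{ij}=\sin\pi(a_i-a_j)$ and

$$\Delta(a)=\chi\,s_{14}s_{23}-s_{13}s_{24}.$$

Let $\mathsf M(a)$ be the $4\times4$ matrix with rows $(\cos(\pi a_j)\,\omega_j^\top,\ \sin(\pi a_j)\,\omega_j^\top)$. Expanding the determinant gives

$$|\det\mathsf M(a)|=\big|[\omega_1,\omega_4][\omega_2,\omega_3]\big|\,|\Delta(a)|. \tag{2.1}$$

### 2.2 Main results

**Definition 2.** For $N\ge4$ let

$$\delta_N=\min\{|\Delta(k/N)|:\ k_1,\dots,k_4\in\mathbb Z\text{ pairwise distinct modulo }N\}.$$

We say that $\chi$ has *type* $\tau$ if $\delta_N\ge cN^{-\tau}$ for some $c>0$ and all $N\ge4$. It is *Diophantine* if it has some finite type.

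In this notation, the Gardner–McMullen condition is that $\delta_N>0$ for every $N$.

**Theorem 1 (Stability).**

a) For any four parallel X-rays and all $K,L\in\mathcal K$ with $A>0$,

$$\varepsilon\ge c\,\min\Big\{A^{5/2},\ A^2\min_{4\le N\le CA^{-1/2}}\delta_N\Big\},$$

where an empty minimum is $+\infty$.

b) If $\chi$ has type $\tau\ge3$, then $A\le C\varepsilon^{2/(\tau+2)}\le C\gamma^{8/(5\tau+10)}$.

c) There is $m_0(r,R)$ such that, for point X-rays with $m\ge m_0$ and all $K,L\in\mathcal K_r$,

$$A\le C\gamma^{4/5},\qquad d_H(K,L)\le C\gamma^{2/3}.$$

**Theorem 2 (Convergence rates).** Let $n\ge2$.

a) For parallel X-rays with $\chi$ of type $\tau\ge3$,

$$\sup_{K\in\mathcal K}\mathbb E|\hat K_n\triangle K|\le C(\log n/n)^{4/(5\tau+10)}.$$

b) For point X-rays with $m\ge m_0(r,R)$,

$$\sup_{K\in\mathcal K_r}\mathbb E|\hat K_n\triangle K|\le C(\log n/n)^{2/5}.$$

**Theorem 3 (Lower bounds).**

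a) In both geometries the minimax risk is at least $cn^{-2/5}$ for large $n$.

b) For four parallel X-rays the following are equivalent:

1. $\chi$ is Diophantine.
2. There is $\alpha>0$ such that $A\le C\varepsilon^\alpha$ for all $K,L\in\mathcal K$.
3. The minimax risk over $\mathcal K$ is $O(n^{-\vartheta})$ for some $\vartheta>0$.

### 2.3 Proofs of the main theorems

We use the following propositions, proved in Section 3. The first three concern parallel X-rays.

**Proposition 1.** For all $K,L\in\mathcal K$ we have $\varepsilon\le C\gamma^{4/5}$.

**Proposition 2.** There is $c_0>0$ with the following property. If $A>0$ and $\varepsilon\le c_0A^{5/2}$, then there are integers $4\le N\le Q\le CA^{-1/2}$ such that

$$\delta_N\le C\,\frac{\varepsilon}{A}\left(\frac QN+\frac1{AQ^2}\right).$$

**Proposition 3.** There is $c_1>0$ such that, whenever $\delta_N\le c_1N^{-4}$, some $K,L\in\mathcal K$ satisfy $A\ge cN^{-3}$ and $\varepsilon\le CN\delta_N^{1/4}$.

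**Proposition 4.** There is $m_0(r,R)$ such that, for point X-rays with $m\ge m_0$, the following holds for some $\gamma_0>0$. If $K,L\in\mathcal K_r$ and $\gamma\le\gamma_0$, then $K$ and $L$ share a disc of radius $r/2$. In polar coordinates about its center, their radial functions satisfy

$$\|\rho_K-\rho_L\|_\infty\le C\gamma^{2/3},\qquad \left|\int_I(\rho_K^2-\rho_L^2)\,d\varphi\right|\le C\gamma\sqrt{|I|}\quad\text{for every arc }I.$$

#### 2.3.1 Proof of Theorem 1

The bracket in Proposition 2 is at most $C/A$, which proves a).

For b) we may assume $A>0$ and $\varepsilon\le c_0A^{5/2}$, since $\tau\ge3$. Insert $\delta_N\ge cN^{-\tau}$ in Proposition 2 and use $N\le Q\le CA^{-1/2}$:

$$\frac\varepsilon A\ge c\min\Big\{\frac{N^{1-\tau}}Q,\ AQ^2N^{-\tau}\Big\}\ge c\min\{Q^{-\tau},AQ^{2-\tau}\}\ge cA^{\tau/2}.$$

This is the first inequality, and Proposition 1 gives the second.

Part c) is trivial for $\gamma>\gamma_0$. Otherwise apply Proposition 4. The Hausdorff bound follows from $d_H\le\|\rho_K-\rho_L\|_\infty$. If one body contains the other, taking $I$ to be the whole circle gives $A\le C\gamma$. If not, each lens (Section 3.1) has area at most $C\gamma\sqrt\ell$, where $\ell$ is the length of its outer arc. Apply (3.2) to the lenses of each sign. ∎

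#### 2.3.2 Proof of Theorem 2

We have $\#\mathcal I_n\le10n^2$. By the Gaussian tail bound, the true $K$ satisfies (1.2) with probability at least $1-10m/n$. On this event the pair $K,\hat K_n$ satisfies $|\int_Iv_j|\le2\gamma_n\sqrt{|I|}$ for all $I\in\mathcal I_n$.

An arbitrary interval $I$ consists of at most one grid interval and a remainder of length at most $\min\{|I|,2/n\}$. Since $|v_j|\le2$, it follows that

$$\gamma\le2\gamma_n+3n^{-1/2}. \tag{2.2}$$

Now apply Theorem 1. The complementary event contributes at most $10\pi m/n$ to the risk. ∎

#### 2.3.3 Proof of Theorem 3

For a), choose a closed arc of $\partial B$ at which no measured line is tangent. Divide it into $k$ equal arcs. Their chords cut off disjoint caps $E_1,\dots,E_k$ of area comparable to $k^{-3}$. For large $k$, removing any subfamily of these caps from $B$ gives a member of the parameter set.

By transversality, $X_jE_i\le Ck^{-2}$, and hence $\|X_jE_i\|_{L^2}^2\le Ck^{-5}$. Two bodies differing in one cap therefore give laws with Kullback–Leibler divergence at most $Cnk^{-5}$. Take $k\asymp n^{1/5}$. Assouad's lemma (Tsybakov, 2009, Section 2.7) bounds the risk below by $ck\cdot k^{-3}\asymp n^{-2/5}$.

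For b), Theorem 2 gives 1 ⇒ 3.

Assume 3. The laws associated with $K$ and $L$ have divergence at most $Cn\varepsilon$. If $0<\varepsilon\le1/2$, Le Cam's two-point bound with $n=\lfloor1/\varepsilon\rfloor$ gives $A\le C\varepsilon^{\vartheta}$. If $\varepsilon=0$, it gives $A=0$ as $n\to\infty$. The case $\varepsilon>1/2$ is trivial. Thus 2 holds.

Assume 2. By Proposition 3, either $\delta_N>c_1N^{-4}$ or $N^{-3}\le C(N\delta_N^{1/4})^\alpha$. Hence $\chi$ has type $4+12/\alpha$. ∎

### 2.4 Examples

#### 2.4.1 Almost all directions

Almost every $\chi$ has type $\tau$ for every $\tau>4$. To see this, fix $N$ and $k$, normalized by $k_4=0$. The set of $\chi$ with $|\Delta(k/N)|<N^{-\tau}$ has length $2N^{-\tau}/|s_{14}s_{23}|$. The sum of these lengths over $k$ modulo $N$ is at most $CN^{3-\tau}\log^2N$, which is summable in $N$.

Apply the Borel–Cantelli lemma and discard the countably many $\chi$ for which some $\delta_N$ vanishes. Theorems 1 and 2 now give the exponents in the Main Theorem.

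#### 2.4.2 Lattice directions

Suppose that $\chi$ is algebraic and the four directions give uniqueness. This covers the lattice directions found by Gardner and Gritzmann (1997).

A fixed integer multiple of $\Delta(k/N)$ is then a nonzero algebraic integer in $\mathbb Q(\chi,e^{i\pi/N})$. It has at most $CN$ conjugates, each bounded by $C$, and its norm has modulus at least one. Hence $\delta_N\ge e^{-CN}$. Theorem 1a) gives

$$A\le C\big(\log(2+1/\varepsilon)\big)^{-2}.$$

By Proposition 1 and (2.2), the risk of $\hat K_n$ is $O((\log n)^{-2})$. We do not decide whether these particular cross ratios are Diophantine.

#### 2.4.3 Uniqueness without a polynomial rate

The cross ratios of regular polygons are algebraic and dense in $\mathbb R$. Consider the $\chi$ for which, for every $q\in\mathbb N$, some $N\ge q$ has $\delta_N<N^{-q}$. These form a dense $G_\delta$ set. Its transcendental members give uniqueness. By Theorem 3, they admit neither a Hölder estimate nor an estimator with a polynomial rate.

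### 2.5 Nonparametric regression model

Suppose that we observe $Y_{j,i}=X_jK(i/n)+\sigma\xi_{j,i}$ with independent standard normal errors, as in the sampled setting of Gardner and Kiderlen (2007). Replace both integrals in (1.2) by the corresponding Riemann sums over half-open intervals.

Each X-ray has total variation at most $2\pi$. The Riemann sums of $v_j$ therefore differ from the integrals by at most $C/n\le C\sqrt{|I|/n}$ for $I\in\mathcal I_n$. Thus (2.2) holds with a larger constant, and Theorem 2 is unchanged.

## 3 Auxiliary analytical results

### 3.1 Interpolation inequalities

A *cap* of a convex body $M$ is its intersection with a half-plane.

**Lemma 1.** Let $M$ lie in a square of side $2$. Consider caps of $M$ with disjoint interiors, whose arcs on $\partial M$ have lengths $\ell_i$. If $E_i$ is a measurable subset of the $i$-th cap, then

$$\sum_i|E_i|\le C\,\sup_i|E_i|^{2/3}, \tag{3.1}$$

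$$\sum_i|E_i|\le C\,\sup_i\big(|E_i|/\sqrt{\ell_i}\big)^{4/5}. \tag{3.2}$$

*Proof.* Let $\beta_i$ be the total turning of the $i$-th open arc. These arcs are disjoint, so $\sum\ell_i\le8$ and $\sum\beta_i\le2\pi$.

If $\beta_i<1$, the cap lies in a rectangle with sides $\ell_i$ and $\ell_i\beta_i$. Otherwise we use that its diameter is at most $\ell_i$. In both cases $|E_i|\le\ell_i^2\beta_i$. Consequently

$$|E_i|\le|E_i|^{2/3}\ell_i^{2/3}\beta_i^{1/3},\qquad |E_i|\le\big(|E_i|/\sqrt{\ell_i}\big)^{4/5}\ell_i^{4/5}\beta_i^{1/5}.$$

Sum and apply Hölder's inequality. ∎

Suppose that $K$ and $L$ have a common interior point and that neither contains the other. Use polar coordinates about that point. Each maximal open arc on which $\rho_K>\rho_L$ defines a component of $K\setminus L$, called a *positive lens*. *Negative lenses* are the components of $L\setminus K$.

A positive lens lies in the convex hull of its outer arc on $\partial K$, because the endpoints of that arc belong to $L$. Different positive lenses thus lie in caps of $K$ with disjoint interiors. The same holds for negative lenses and $L$.

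*Proof of Proposition 1.* The functions $X_jK$ and $X_jL$ are concave on their supports and bounded by $2$. Cut the line at the endpoints of the supports, and split each resulting interval into the components of $\{v_j\ne0\}$. On each component $I$ we have $\int_I|v_j|\le\gamma\sqrt{|I|}$.

All but a bounded number of components lie inside both supports and have $v_j=0$ at both ends. The exceptional ones contribute at most $C\gamma$. On any other component with $v_j>0$, concavity of $X_jL$ places the region between the graphs in a cap of $\{(s,y):0\le y\le X_jK(s)\}$, where $s$ ranges over the support. These caps have disjoint interiors, and their arcs have length at least $|I|$.

Apply (3.2), and argue symmetrically where $v_j<0$. Since $\gamma\le4$, the result follows. ∎

### 3.2 Four parallel X-rays

*Proof of Proposition 2.* Put $\eta=\varepsilon/A\le c_0A^{3/2}$. We take $c_0$ small in terms of the directions. Implied constants do not depend on $c_0$.

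**Step 1: a common interior point.** We have $\big||K|-|L|\big|\le\varepsilon$. Hence $|K|,|L|\ge A/3$, and the areas $A_+=|K\setminus L|$ and $A_-=|L\setminus K|$ equal $A/2+O(\varepsilon)$.

Two X-rays determine first moments, so the centroids of $K$ and $L$ differ by $O(\eta)$. The distance from the centroid of a planar convex body to a supporting line is at least a third of the corresponding width. Each body therefore contains a disc of radius $A/18$ about its centroid. These discs overlap, so the lenses are defined.

Let $\theta_+(\varphi)$ be the area of $K\setminus L$ with polar angle in $[0,\varphi]$, divided by $A_+$. Define $\theta_-$ in the same way from $L\setminus K$. Extend both by $\theta_\pm(\varphi+2\pi)=\theta_\pm(\varphi)+1$. For a point $x$ with polar angle $\varphi$, set

$$t(x)=\begin{cases}\theta_-(\varphi),&x\in K\setminus L,\\ \theta_+(\varphi),&x\in L\setminus K,\end{cases}\qquad\text{modulo }1.$$

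The label $t$ is constant on each lens and does not depend on any X-ray direction.

**Step 2: the order of the lenses.** Fix $j$ and draw the lines $\{x\cdot\omega_j=s\}$ vertically, with $s$ increasing to the right. Call a line *mixed* if it meets both $K\setminus L$ and $L\setminus K$.

On any other line one chord contains the other. Such lines carry a part of $K\triangle L$ of area at most $\varepsilon$. A mixed line meets $K\triangle L$ in a lower and an upper segment of opposite signs. If $\phi^+(s)$ and $\phi^-(s)$ are the lengths of the positive and negative segments, then $\phi^+-\phi^-=v_j$.

**Lemma 2.** There are angles $\varphi_j<\varphi_j'<\varphi_j+2\pi$ at which $\rho_K=\rho_L$, with the following properties. For almost every mixed line, the lower segment lies in a lens inside the sector $(\varphi_j,\varphi_j')$, and the upper segment lies in a lens outside it. As $s$ increases, the first lens moves weakly counterclockwise and the second weakly clockwise.

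*Proof.* Let $[s_0,s_1]$ be the projection of $M=K\cap L$. For $s_0<s<s_1$, the two segments abut on the lower and upper boundary points of $M$. Each of these points lies on the open inner arc of the corresponding lens. This gives the monotonicity on $(s_0,s_1)$.

Suppose there is a mixed line with $s>s_1$. The parts of $K$ and $L$ to the right of $s_1$ are disjoint convex sets. Each lies in a single lens, and one of them lies above the other on every vertical line meeting both. Now $s_1$ is interior to the projections of both bodies. By continuity of the chord endpoints, the lines just to the left of $s_1$ are mixed and involve the same two lenses in the same order. Thus the lenses do not change beyond $s_1$. The same applies at $s_0$.

No lens contains both an upper and a lower segment. Otherwise its inner arc would contain the upper boundary point of $M$ on one mixed line and the lower boundary point on another. It would then contain both boundary points on one of these two lines. This is impossible, as those points belong to lenses of opposite signs.

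The lower and upper lenses therefore form disjoint families. They do not interlace, since the lower and upper boundaries of $M$ are complementary arcs. Two angles outside the open arcs of the lenses separate them. ∎

**Step 3: approximate reflections.** Define

$$a_j=\theta_+(\varphi_j)+\theta_-(\varphi_j).$$

Consider a mixed line at $s$ whose lower segment is positive. Let $x$ lie in its lower segment and $x'$ in its upper segment. Let $S$ be the set of mixed abscissas less than $s$ whose lower segment is negative. Lemma 2 gives, modulo $1$,

$$t(x)=\theta_-(\varphi_j)+\frac1{A_-}\int_S\phi^-+O(\eta),\qquad t(x')=\theta_+(\varphi_j)-\frac1{A_+}\int_S\phi^++O(\eta).$$

The error terms account for the non-mixed lines. The two integrals differ by at most $\varepsilon$, so $t(x)+t(x')=a_j+O(\eta)$ modulo $1$. Exchanging the signs gives the same conclusion when the lower segment is negative.

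Integrating over the lines, we obtain for every bounded $g$ and every integer $l\ge1$

$$\int_{K\setminus L}g(x\cdot\omega_j)\,e(lt)\,dx=e(la_j)\int_{L\setminus K}g(x\cdot\omega_j)\,e(-lt)\,dx+O(l\varepsilon\|g\|_\infty). \tag{3.3}$$

Put $\hat\mu(l)=A_+^{-1}\int_{K\setminus L}e(lt)\,dx$. Comparing (3.3) for two directions, with $g=1$, gives

$$|\hat\mu(l)|\;\|l(a_i-a_j)\|\le Cl\eta. \tag{3.4}$$

**Step 4: the reflections are distinct.** We claim that

$$\|a_i-a_j\|\ge cA\qquad(i\ne j). \tag{3.5}$$

Let $\Lambda_j$ be the part of $K\triangle L$ in the sector $(\varphi_j,\varphi_j')$, and put

$$V_j=\int_{(K\triangle L)\setminus\Lambda_j}x\,dx-\int_{\Lambda_j}x\,dx.$$

The lengths of the upper and lower segments differ by $|v_j|$. Hence $|\Lambda_j|=A/2+O(\varepsilon)$ and $V_j\cdot\omega_j=O(\varepsilon)$.

Let $\phi(s)$ be the length of the upper segment, with $\phi=0$ on non-mixed lines. The midpoint of the upper segment lies at least $\phi(s)/2$ above that of the lower one. The vertical component of $V_j$ is therefore at least

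$$\tfrac12\int\phi^2-C\varepsilon\ge cA^2,$$

by the Cauchy–Schwarz inequality.

In the coordinate $\theta_++\theta_-\in\mathbb R/2\mathbb Z$, the set $\Lambda_j$ occupies an interval starting at $a_j$ and of length $1+O(\eta)$. Let $d=\|a_i-a_j\|$. Then $\Lambda_i$ agrees with $\Lambda_j$ or with its complement in $K\triangle L$, up to area $O(dA+\varepsilon)$. Thus $V_i=\pm V_j+O(dA+\varepsilon)$.

Both $V_j\cdot\omega_i$ and $V_j\cdot\omega_j$ are now $O(dA+\varepsilon)$. Since the directions are independent, $cA^2\le|V_j|\le C(dA+\varepsilon)$. This proves (3.5).

**Step 5: the reflections are nearly rational.** Let $D$ be the largest area of a positive lens, and let $Q=\lceil2A_+/D\rceil$. By (3.1), $D\ge cA^{3/2}$. Hence

$$Q\asymp A/D,\qquad Q\le CA^{-1/2}.$$

Under the uniform distribution on $K\setminus L$, the label $t$ has an atom of mass at least $2/Q$. Integrate the Fejér kernel $\sum_{|l|<Q}(1-|l|/Q)e(lt)$, translated to this atom. The kernel is nonnegative and has peak value $Q$, so

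$$\sum_{0<l<Q}|\hat\mu(l)|\ge\tfrac12.$$

Put $b_j=a_j-a_4$. Let $\mathcal R$ be the set of $0<l<Q$ such that $\|lb_j\|\le1/(4Q)$ for all $j$. By (3.4), the indices outside $\mathcal R$ contribute at most $CQ^3\eta\le Cc_0\le1/4$. Therefore

$$\sum_{l\in\mathcal R}|\hat\mu(l)|\ge\tfrac14.$$

For $l\in\mathcal R$ let $k_j(l)$ be the integer nearest to $lb_j$. For $l,l'\in\mathcal R$,

$$|l'k_j(l)-lk_j(l')|\le\frac{l+l'}{4Q}<1.$$

The fractions $k_j(l)/l$ thus do not depend on $l$. Write them as $k_j/N$, where $N$ is their least common denominator. Every $l\in\mathcal R$ is a multiple of $N$, so $N<Q$ and $\#\mathcal R\le Q/N$.

Some $l\in\mathcal R$ consequently has $|\hat\mu(l)|\ge N/(4Q)$. For this $l$ we have $\|lb_j\|=l\,|b_j-k_j/N|$, and (3.4) gives

$$|b_j-k_j/N|\le C\eta Q/N. \tag{3.6}$$

The right-hand side is at most $Cc_0A$. By (3.5), the $k_j$ are pairwise distinct modulo $N$ when $c_0$ is small. In particular, $N\ge4$.

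**Step 6: the determinant is small.** Let $\bar x$ be the centroid of $K\setminus L$, and define vectors in $\mathbb C^2$ by

$$Z_+=\int_{K\setminus L}(x-\bar x)\,e(t)\,dx,\qquad Z_-=\int_{L\setminus K}(x-\bar x)\,e(-t)\,dx.$$

By (3.3), $\omega_j\cdot Z_+-e(a_j)\,\omega_j\cdot Z_-=O(\varepsilon)$. Multiplication by $e^{-i\pi a_j}$ turns these four equations into

$$\mathsf M(a)\begin{pmatrix}Z_+-Z_-\\-i(Z_++Z_-)\end{pmatrix}=O(\varepsilon).$$

Cramer's rule and (2.1) imply

$$|\Delta(a)|\,|Z_+|\le C\varepsilon. \tag{3.7}$$

It remains to bound $|Z_+|$ from below. Put $y(x)=(x-\bar x)\cdot\omega_1$. The line $y=0$ divides $\partial K$ into two arcs. Let $[t_1,t_2]$ be the range of $\theta_-$ on the arc where $y\ge0$, so that $t_1\le t_2\le t_1+1$. Set

$$w(t)=\cos\big(2\pi t-\pi(t_1+t_2)\big)-\cos\pi(t_2-t_1).$$

This function is nonnegative on $[t_1,t_2]$, nonpositive on $[t_2,t_1+1]$, and zero at $t_1$ and $t_2$.

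If the open outer arc of a positive lens meets $y=0$, then $w(t)=0$ on that lens. Every other positive lens lies on the same side of the line as its outer arc. Hence $y\,w(t)\ge0$ on $K\setminus L$. Since $\int_{K\setminus L}y=0$, we conclude that

$$|Z_+|\ge\int_{K\setminus L}|y|\,|w(t)|\,dx. \tag{3.8}$$

By (3.5), $\|b_1\|\ge cA$. Also $\max\{\|2b_1\|,\|2b_2\|\}\ge cA$, because $b_1$ and $b_2$ are separated from $0$ and from each other. So (3.4) gives $|\hat\mu(1)|+|\hat\mu(2)|\le C\eta/A$, which is small. Expanding the square yields $\int_{K\setminus L}w(t)^2\ge A_+/4$. As $|w|\le2$, the set

$$F=\{x\in K\setminus L:\ |w(t(x))|\ge1/4\}$$

has area at least $cA$.

For $u>0$, intersect $K$ and its positive lenses with the strip $|y|\le u$, and stretch by the factor $1/u$ in the direction $\omega_1$. Applying (3.1) to the result gives

$$|(K\setminus L)\cap\{|y|\le u\}|\le CD^{2/3}u^{1/3}.$$

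Choose $u=cA^3/D^2\asymp AQ^2$ so that the right-hand side is at most $|F|/2$. Then (3.8) gives $|Z_+|\ge cA^2Q^2$, and (3.7) gives

$$|\Delta(a)|\le\frac{C\eta}{AQ^2}.$$

Finally, $\Delta$ is Lipschitz and $\Delta(a)=\Delta(b)$. Combining the last bound with (3.6) proves the proposition. ∎

*Proof of Proposition 3.* Let $k$ attain $\delta_N$, and put $u_j=(\cos(\pi k_j/N),\sin(\pi k_j/N))$. By (2.1), the smallest singular value of $\mathsf M(k/N)$ is at most $C\delta_N^{1/4}$. So there is a real $2\times2$ matrix $\Phi$ of Frobenius norm one with

$$|u_j\cdot\Phi^\top\omega_j|\le C\delta_N^{1/4}\qquad(j=1,\dots,4).$$

At least three of the vectors $\Phi^\top\omega_j$ have length at least $c$. The lines spanned by the $u_j$ make angles at least $\pi/N$ with each other. For small $c_1$ it follows that $|\det\Phi|\ge c/N$. Hence $|\Phi^\top\omega_j|\ge c/N$ for every $j$. The preimages under $\Phi$ of the lines of the $j$-th X-ray thus make an angle at most $CN\delta_N^{1/4}$ with $u_j$.

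Let $P$ and $P'$ be the regular $N$-gons inscribed in $B$ that have a vertex at the angles $\pi/2-\pi/(2N)$ and $\pi/2+\pi/(2N)$, respectively. Reflection in the line $u_j^\perp$ exchanges them, so their X-rays along $u_j$ agree. Also $|P\triangle P'|\ge cN^{-2}$.

Rotating either polygon through an angle $\beta$ changes it by area at most $C|\beta|$. Therefore $K=\Phi P$ and $L=\Phi P'$, which lie in $B$, have the required properties. ∎

### 3.3 Point X-rays

For $|p|=R$, let $s_p(x)$ be the signed angle between $-p$ and $x-p$. Polar coordinates about $p_j$ give

$$\int g\,v_j\,ds=\int\frac{g(s_{p_j}(x))}{|x-p_j|}\,(1_K-1_L)\,dx. \tag{3.9}$$

**Lemma 3.** Given $M,\xi>0$, there are $m_1$ and $C'$ such that the following holds for $m\ge m_1$. Every $\psi$ with $\|\psi\|_{C^2(B)}\le M$ lies within distance $\xi$ in $C^1(B)$ of a function

$$\sum_{j=1}^m\frac{g_j(s_{p_j}(x))}{|x-p_j|},\qquad \sum_j\|g_j\|_{C^1}\le C'.$$

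*Proof.* We first show that the functions $g(s_p(x))/|x-p|$, with $g$ smooth and $|p|=R$, span a dense subspace of $C^1(B)$. In complex notation they include $(\bar z-\bar p)^k(z-p)^{-k-1}$ for all $k\ge0$.

Let a continuous functional $\mathcal L$ annihilate them. Suppose inductively that $\mathcal L(\bar z^iz^l)=0$ for all $i<k$ and all $l\ge0$. Expanding $(z-p)^{-k-1}$ in powers of $z$ gives

$$\sum_{l\ge0}\binom{k+l}{l}\,\mathcal L(\bar z^kz^l)\,p^{-k-l-1}=0\qquad\text{for all }|p|=R.$$

Every coefficient therefore vanishes. Thus $\mathcal L$ annihilates all polynomials, and $\mathcal L=0$. The Hahn–Banach theorem gives density.

The set of admissible $\psi$ is precompact in $C^1(B)$, so finitely many finite sums approximate all its members within $\xi/2$. Each summand depends continuously on $p$. For large $m$ we may move each source to the nearest $p_j$ at a total cost below $\xi/2$. ∎

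*Proof of Proposition 4.* In this proof, unprimed constants depend only on $r$ and $R$. We choose small numbers $\zeta$ and $\xi\le\zeta$, then $m_0$, and finally $\gamma_0$.

Volčič (1986) proved that two planar convex bodies coincide if they have the same X-rays at four points, no three of which are collinear. Since $\mathcal K_r$ is compact, it follows for each fixed $m\ge4$ that $d_H(K,L)\to0$ uniformly as $\gamma\to0$.

For small $\gamma_0$, we may therefore choose a point $o$ such that $K$ contains the disc of radius $r$ about $o$, and $L$ contains the disc of radius $r/2$ about $o$. Their radial functions about $o$ are $C$-Lipschitz. We may also assume

$$0<h:=\|\rho_K-\rho_L\|_\infty\le\xi.$$

For an arc $I$ of polar angles, let $\operatorname{sec}I$ be the corresponding sector, and define

$$\nu(I)=\int_{\operatorname{sec}I}(1_K-1_L)\,dx,\qquad |I|_K=\int_I\rho_K\,d\varphi,\qquad \Psi=\sup_I\frac{|\nu(I)|}{\sqrt{|I|_K+h}}.$$

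Note that $|I|_K\asymp|I|$ and $\Psi<\infty$. We shall prove $\Psi\le C'\gamma$.

**Step 1: two elementary bounds.** On an arc of length $ch$ around a maximum of $|\rho_K-\rho_L|$, this difference keeps its sign and has modulus at least $h/2$. Hence

$$h^2\le C\Psi\sqrt h. \tag{3.10}$$

If $\psi\in C^1(B)$ and $x_0\in\partial K$ has its polar angle in $I$, then

$$\left|\int_{\operatorname{sec}I}\psi\,(1_K-1_L)-\psi(x_0)\nu(I)\right|\le C\|\nabla\psi\|_\infty\,|I|\,\Psi\sqrt{|I|+h}. \tag{3.11}$$

To prove this, replace $\psi(x)$ by its value at the point of $\partial K$ with the same polar angle. The error is at most $C\|\nabla\psi\|_\infty h^2|I|$, which (3.10) controls. Then integrate by parts in the angle and use the definition of $\Psi$ on subarcs of $I$.

**Step 2: short arcs.** Let $|I|\le\zeta$ and $m\ge1/\zeta$. Choose $x_0\in\partial K$ with polar angle in $I$. Let $y_0$ be the opposite point of $\partial K$ on the line through $o$ and $x_0$. There is a source $p=p_j$ within $C\zeta$ of the ray from $o$ through $x_0$. For small $\zeta$,

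$$\lambda:=\frac{|y_0-p|}{|x_0-p|}\in[\lambda_0,C],\qquad \lambda_0=1+\frac r{R+1}.$$

The rays from $p$ through the boundary arc over $I$ pass within $C\zeta$ of $o$. They leave $K$ through a boundary arc over some $I'$, which lies within $C\zeta$ of $y_0$. Let $J$ be the interval of their angles $s_p$.

Along both boundary arcs, these rays make an angle $O(\zeta)$ with the radial line from $o$. Since $\rho_K$ is Lipschitz, differentiation along $\partial K$ gives

$$\left|\frac{ds_p}{d\varphi}\right|=\frac{\rho_K(\varphi)+O(\zeta)}{|x-p|}.$$

Consequently

$$|J|\le C|I|,\qquad |I'|_K=\lambda(1+O(\zeta))\,|I|_K. \tag{3.12}$$

The set $K\triangle L$ lies within radial distance $h$ of $\partial K$. Its intersection with the wedge $\{s_p\in J\}$ agrees with its intersection with $\operatorname{sec}I\cup\operatorname{sec}I'$, except near the four endpoints of the two boundary arcs. At each endpoint the exceptional part lies in a double sector of radius $Ch$ and angle $C\zeta$. Its total area is thus at most $C\zeta h^2$.

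Apply (3.9) with $g=1_J$. Then use (3.10), and (3.11) with $\psi(x)=|x-p|^{-1}$. We obtain

$$\left|\frac{\nu(I)}{|x_0-p|}+\frac{\nu(I')}{|y_0-p|}\right|\le C(\gamma+\zeta\Psi)\sqrt{|I|+h}.$$

By (3.12), $|\nu(I')|\le\Psi\sqrt{\lambda(1+C\zeta)(|I|_K+h)}$. Therefore

$$\frac{|\nu(I)|}{\sqrt{|I|_K+h}}\le\big(\lambda_0^{-1/2}+C\zeta\big)\Psi+C\gamma. \tag{3.13}$$

Fix $\zeta$ so that the coefficient of $\Psi$ is less than one.

**Step 3: long arcs.** Let $|I|>\zeta$. Mollify $1_I$ in the polar angle at scale $\xi$. Multiply the result by a smooth radial cutoff that vanishes near $o$ and equals one outside the disc of radius $r/2$ about $o$. Call this function $\psi_I$. Its $C^2(B)$ norm is bounded in terms of $\xi$ and $r$.

The integral $\int\psi_I(1_K-1_L)$ is an average of $\nu$ over rotations of $I$ by at most $\xi$. Since $h\le\xi$, it differs from $\nu(I)$ by at most $C\Psi\sqrt\xi$.

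For $m$ large, approximate $\psi_I$ within $\xi$ by Lemma 3. By (3.11) on the whole circle, the approximation error contributes at most $C\xi\Psi$. By (3.9) and integration by parts, the approximant contributes at most $C'\gamma$. Hence

$$\frac{|\nu(I)|}{\sqrt{|I|_K+h}}\le C\sqrt{\xi/\zeta}\;\Psi+C'\gamma. \tag{3.14}$$

Fix $\xi$ so that the coefficient of $\Psi$ is at most $1/2$. This determines $m_0$.

**Step 4: conclusion.** Taking the supremum in (3.13) and (3.14) and absorbing the terms in $\Psi$ gives $\Psi\le C'\gamma$. By (3.10), $h\le C'\gamma^{2/3}$.

If $|I|\ge h$, the definition of $\Psi$ gives $|\nu(I)|\le C'\gamma\sqrt{|I|}$. If $|I|<h$, then

$$|\nu(I)|\le Ch|I|\le Ch^{3/2}\sqrt{|I|}\le C'\gamma\sqrt{|I|}.$$

Since $2\nu(I)=\int_I(\rho_K^2-\rho_L^2)\,d\varphi$, the proof is complete. ∎
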